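\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\id}{id}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\red}{\mathrm{red}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

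\begin{document}

\title{Vector bundles on non-reduced algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a noetherian algebraic stack with affine stabilisers, on which a prime $p$ is nilpotent. We show that $X$ has the resolution property if and only if $X_{\red}$ does. When this holds, we also answer the $p$-primary part of Grothendieck's question on the Brauer group: every class of $p$-power order in $H^2(X,\G_m)$ comes from an Azumaya algebra. Both results follow from a theorem which kills quasi-coherent cohomology in degrees at least $2$ by tensoring with a vector bundle.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic stack has the \textit{resolution property} if every quasi-coherent sheaf on it is a quotient of a direct sum of vector bundles. Thomason \cite{Th} proved this property for many quotient stacks, for instance $[Y/G]$ where an affine algebraic group $G$ acts linearly on a quasi-projective scheme $Y$. By the theorem of Totaro \cite{To} and Gross \cite[Thm.\ A]{Gr}, a quasi-compact quasi-separated stack with affine stabilisers has the resolution property exactly when it is \textit{basic}, that is, isomorphic to $[Y/\GL_n]$ for a quasi-affine scheme $Y$.

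The resolution property passes from $X$ to $X_{\red}$. The converse is harder, because extending a vector bundle across a square-zero thickening meets an obstruction in $H^2$. The obstruction vanishes on cohomologically affine stacks, as in \cite{AHR}, and Hall and Rydh treat certain pushouts in \cite[Lem.\ 6.2]{HR}. For a noetherian algebraic space over $\F_p$, a power of Frobenius gives an affine morphism $X\to X_{\red}$, and this suffices. That argument fails for stacks, since the Frobenius kernels of the stabilisers act trivially on every Frobenius pullback. It is also unavailable over $\Z/p^2$.

We prove the converse whenever a prime is nilpotent on $X$.

\begin{thm}\label{nil}
Let $X$ be an algebraic stack on which a prime $p$ is nilpotent, and let $X_0$ be a closed substack defined by a nilpotent ideal. Suppose $X_0$ is basic.

(i) For every vector bundle $\cE$ on $X_0$, there is a vector bundle $\cW$ on $X_0$ of constant positive rank such that $\cW$ and $\cE\otimes\cW$ both extend to vector bundles on $X$.

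(ii) $X$ is basic.
\end{thm}

In particular, if such an $X$ is noetherian with affine stabilisers, then it has the resolution property if and only if $X_{\red}$ does.

For the rest of the paper we fix a prime $p$ and an integer $e\geq1$, and put $\Lambda:=\Z/p^e$. Outside the examples, all stacks are algebraic, quasi-compact, quasi-separated and defined over $\Lambda$.

Theorem \ref{nil} rests on the following vanishing theorem.

\begin{thm}\label{kill}
Let $X$ be a basic stack, let $\cF$ be a quasi-coherent sheaf on $X$, and let $\alpha\in H^i(X,\cF)$ with $i\geq2$. There is a vector bundle $\cW$ on $X$ of constant positive rank such that $\alpha\otimes\id_{\cW}=0$ in $H^i(X,\cF\otimes\mathcal{E}nd\,\cW)$.
\end{thm}

For example, this applies to the rational cohomology of any affine algebraic group over a field of characteristic $p$, smooth or not. For reductive groups one can use Steinberg modules, an idea which goes back to \cite{CPSK}; see also \cite{Co}. Theorem \ref{kill} resembles the theorems of Hochster--Huneke \cite{HH} and Bhatt \cite{Bh} which kill cohomology by finite covers, but it needs no properness.

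Next we consider the Brauer group. Grothendieck \cite{Gro} asked whether every torsion class in $H^2(X,\G_m)$ comes from an Azumaya algebra. Gabber proved this for schemes with an ample line bundle \cite{dJ}. There are versions for certain stacks with finite stabilisers \cite{KV,Ma}. For classes of $p$-power order, the resolution property turns out to be enough, and the stabilisers may be arbitrary affine groups.

\begin{thm}\label{brauer}
Let $X$ be a basic stack. Every class of $p$-power order in $H^2(X,\G_m)$ is the class of an Azumaya algebra.
\end{thm}

Taking $X=[Y/G]$ as above gives an equivariant form of the $p$-primary part of Gabber's theorem. We prove nothing about torsion of order prime to $p$.

Theorem \ref{nil} also has consequences over reduced rings.

\begin{cor}\label{homeo}
Let $A$ be a noetherian $\Lambda$-algebra, and let $\Spec A'\to\Spec A$ be a finite universal homeomorphism. A stack $X$ over $A$ is basic if and only if $X_{A'}$ is basic.
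\end{cor}

The problem of embedding affine group schemes in $\GL_n$ was raised in \cite[XI, Rem.\ 4.3]{SGA3}. Its classical solution over Dedekind domains now extends to rings such as $\F_p[t^2,t^3]$ and $\Lambda[t]$.

\begin{cor}\label{curves}
Let $A$ and $A'$ be as in Corollary \ref{homeo}, with $A'$ a Dedekind domain. Let $G$ be a flat affine $A$-group of finite type. Then $BG$ has the resolution property, and $G$ is a closed subgroup of some $\GL_{n,A}$.
\end{cor}

Theorem \ref{kill} fails for $i=1$. Theorems \ref{nil} and \ref{kill} and both corollaries fail in characteristic $0$. See Examples \ref{exone} and \ref{extwo}. The second example also shows that the resolution property for classifying stacks does not hold in the generality announced in the preprint \cite{BR}.

One step of our argument resembles the proof of \cite[Thm.\ 1.1]{Se}, where Sercombe controls an infinite directed union of unipotent groups through Frobenius kernels, which are finite. We consider the coordinate ring of a unipotent group $U$, viewed as a directed union of finite modules. This ring kills cohomology, but has infinite rank. After rescaling by a nilpotent element, it can be replaced by the coordinate ring of a deformed Frobenius kernel of $U$ (Lemma \ref{cover}). We make the loss from rescaling small by adjoining roots, as in Faltings' almost mathematics \cite{Fa}, and remove it by iteration.

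\section{Cohomology of triangular groups}

This section proves Theorem \ref{kill} for the classifying stack of a parabolic subgroup of $\GL_m$.

Let $G$ be a flat affine $\Lambda$-group. A \textit{$G$-module} is an $\cO(G)$-comodule. A \textit{representation} is a non-zero $G$-module that is finite free over $\Lambda$. Every $G$-module is the directed union of its finitely generated submodules, and $H^i(G,-)$ commutes with directed colimits. We use \cite[Part I]{Ja} for the general properties of cohomology and induction.

A representation $W$ \textit{kills} $\alpha\in H^i(G,M)$ if $\alpha\otimes\id_W=0$ in $H^i(G,M\otimes\End W)$. In that case so does $W\otimes W'$, for any representation $W'$. We say that $G$ has \textit{property $(K_i)$} if, for every $G$-module $M$, each class in $H^i(G,M)$ is killed by some representation.

\begin{prop}\label{parabolic}
Let $P$ be a parabolic subgroup of $\GL_m$ over $\Lambda$ which contains the upper triangular subgroup $B$. Then $P$ has property $(K_i)$ for all $i\geq2$.
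\end{prop}

We begin with two reductions.

\begin{lem}\label{reduce}
(a) For $i\geq1$, property $(K_i)$ implies $(K_{i+1})$.

(b) Let $\mathcal C$ be a collection of representations closed under tensor products. Suppose each class in $H^i(G,M)$ is killed by a member of $\mathcal C$ whenever $M$ is finite-dimensional over $\F_p$. Then the same is true for all $M$.
\end{lem}

\begin{proof}
(a) Embed $M$ in the acyclic module $M\otimes\cO(G)$, with cokernel $M'$. A class in $H^{i+1}(G,M)$ is the boundary of a class in $H^i(G,M')$. Any representation killing the latter kills the former.

(b) The case $pM=0$ follows by taking colimits. In general, choose $W\in\mathcal C$ killing the image of $\alpha$ in $H^i(G,M/pM)$. Then $\alpha\otimes\id_W$ comes from $H^i(G,pM\otimes\End W)$. Now induct on the least $j$ with $p^jM=0$.
\end{proof}

Let $T$ be the diagonal torus of $\GL_m$. Let $D$ be the diagonalisable $\Lambda$-group with character group $\Q^m$, and let $D\to T$ correspond to $\Z^m\subset\Q^m$. We use $D$ so that characters have roots.

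List the matrix entries above the diagonal as $t_1,\dots,t_\nu$, in such a way that their heights $h_1,\dots,h_\nu$ are non-decreasing. Here the entry in position $(i,j)$ has height $j-i$. For $0\leq d\leq\nu$, the ring $\Lambda[t_1,\dots,t_d]$ is the coordinate ring of a quotient $U(d)$ of the upper unitriangular group. Put
$$G(d):=U(d)\rtimes D.$$
We will prove $(K_2)$ for $G(d)$ by induction on $d$.

Fix $d$, and write $G=G(d)$ and $U=U(d)$. Let $G$ act on $\cO(U)=\cO(G/D)$ by left translation. Each $t_k$ is a weight vector for $D$. For a point $u$ of $U$, the difference $u\cdot t_k-t_k$ is a linear combination of $1$ and those $t_l$ with $h_l<h_k$. Give $t_k$ degree $h_k$, and let $L_n$ be the $G$-submodule of polynomials of degree at most $n$.

For any $G$-module $E$ and any $i>0$, we have $H^i(G,E\otimes\cO(U))=H^i(U,E\otimes\cO(U))^D=0$. Since $\cO(U)$ is the directed union of the $L_n$, it follows that
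\begin{equation}\label{efface}
\text{each class in $H^i(G,E)$ maps to zero in $H^i(G,E\otimes L_n)$ for some $n\geq1$.}
\end{equation}

A \textit{$G$-algebra} is a commutative $\Lambda$-algebra with an action of $G$. A \textit{cover} of a $G$-algebra $S$ is a map of $G$-algebras $S\to S'$ which makes $S'$ finite free of positive rank over $S$. An element is \textit{semi-invariant} of weight $\chi\in\Q^m$ if $U$ fixes it and $D$ acts on it by $\chi$. We write $E\langle\chi\rangle$ for the twist of a module $E$ by $\chi$.

\begin{lem}\label{cover}
Let $S$ be a $G$-algebra, let $s\in S$ be nilpotent and semi-invariant of weight $\chi$, and let $n\geq1$. There exist a cover $S'$ of $S$ and a map of $G$-modules $\psi:L_n\langle n\chi\rangle\to S'$ with $\psi(1)=s^n$.
\end{lem}

\begin{proof}
Let $\sigma$ be a semi-invariant indeterminate of weight $\chi$, and put $w_k:=\sigma^{h_k}t_k$. The subring
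$$R:=\Lambda[\sigma,w_1,\dots,w_d]\subset\cO(U)[\sigma]$$
is a polynomial ring and contains $\sigma^nL_n$. Each $w_k$ is a weight vector for $D$. Moreover $u\cdot w_k\in w_k+\sigma(R\otimes C)$, for every $\Lambda$-algebra $C$ and $u\in U(C)$. So $R$ is $G$-stable. Sending $\sigma$ to $s$ gives a $G$-algebra $S\otimes_{\Lambda[\sigma]}R=S[w_1,\dots,w_d]$.

Let $q=p^r$. For $0<j\leq q$, the $p$-adic valuation of $\binom qj$ is $r-v_p(j)$. As $s$ and $p$ are nilpotent, for large $r$ we have $\binom qj s^j=0$ for all such $j$. Then $(w_k+sy)^q=w_k^q$ for every $y$, so each $w_k^q$ is semi-invariant. Hence
$$S':=S[w_1,\dots,w_d]/(w_1^q,\dots,w_d^q)$$
is a cover of $S$. Define $\psi(f)$ to be the image of $\sigma^nf$.
\end{proof}

We next introduce twisted modules. Formulas involving $g,h\in G$ are meant functorially, for points with values in any $\Lambda$-algebra.

Let $S$ be a $G$-algebra, and let $c$ be a $2$-cocycle of $G$ with values in the units of $S$. A \textit{$c$-module over $S$} is a finite free $S$-module $V$ of positive rank, with $g$-semilinear automorphisms $\rho(g)$ satisfying
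$$\rho(g)\rho(h)=c(g,h)\rho(gh).$$
We keep the letter $c$ for the image of the cocycle in any $G$-algebra over $S$. One can extend scalars of a $c$-module, or tensor it with a representation. Restriction of scalars turns a $c$-module over a cover of $S$ into a $c$-module over $S$. Conjugation by $\rho$ makes $\End_S(V)$ an ordinary $G$-module, since scalars act trivially under conjugation.

Let $I$ be a $G$-stable ideal with $I^2=0$, and let $V$ be a $c$-module over $S/I$, of rank $n$. Lift the matrix of $\rho$ to $\GL_n(S\otimes\cO(G))$. The resulting operators satisfy
$$\tilde\rho(g)\tilde\rho(h)=c(g,h)\big(1+o(g,h)\big)\tilde\rho(gh)$$
for a cochain $o$ with values in $\End_{S/I}(V)\otimes_SI$. By associativity $o$ is a cocycle. Changing the lift alters it by an arbitrary coboundary. Thus its class
$$o(V)\in H^2(G,\End_{S/I}(V)\otimes_SI)$$
vanishes if and only if $V$ lifts to a $c$-module over $S$. The formula shows that $o(V)$ is compatible with maps of pairs $(S,I)\to(S',I')$, and that $o(V\otimes W)=o(V)\otimes\id_W$.

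\begin{lem}\label{newton}
Suppose $G$ has property $(K_3)$. Let $s\in S$ be nilpotent and semi-invariant. If there is a $c$-module over $S/sS$, then there is a $c$-module over $S$.
\end{lem}

\begin{proof}
We first prove the following claim. Suppose there is a $c$-module $V$ over $S/s^jS$, where $j\geq1$. Then there exist $n\geq1$, a cover $S'$ of $S$, a semi-invariant $t\in S'$ with $t^{4n}=s$, and a $c$-module over $S'/t^{6nj}S'$.

Put $a:=s^j$, let $\chi$ be its weight, and let $E:=\End_{S/aS}(V)$. Let $o(V)$ be the obstruction to lifting $V$ to $S/a^2S$. The map $x\mapsto x\otimes a$ gives an exact sequence of $G$-modules
$$0\to K\to E\langle\chi\rangle\to E\otimes_S(aS/a^2S)\to0.$$
By $(K_3)$, some representation $W$ kills the boundary of $o(V)$ in $H^3(G,K)$. Replacing $V$ by $V\otimes W$ tensors this sequence with $\End W$. So we may assume that $o(V)$ is the image of a class $\gamma\in H^2(G,E\langle\chi\rangle)$. By (\ref{efface}), choose $n$ such that $\gamma$ maps to zero in $H^2(G,E\langle\chi\rangle\otimes L_n)$.

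Form the cover $S[t]/(t^{4n}-s)$, where $t$ is semi-invariant of weight $\chi/(4nj)$. Put $b:=t^{nj}$, so that $b^4=a$. Apply Lemma \ref{cover} to this cover, the element $t^j$ and the integer $n$. We obtain a cover $S'$ of $S$, and a map $\psi:L_n\langle\chi/4\rangle\to S'$ with $\psi(1)=b$.

The ideal $I':=b^3S'/b^6S'$ of $S'/b^6S'$ has square zero, and there is a map of pairs
$$(S/a^2S,\ aS/a^2S)\to(S'/b^6S',\ I').$$
Let $V':=V\otimes_SS'/b^3S'$. The obstruction $o(V')$ is the image of $\gamma$ under $x\mapsto x\otimes b^4$. This map of $G$-modules factors as
$$E\langle\chi\rangle\longrightarrow E\langle\chi\rangle\otimes L_n\longrightarrow E\otimes_SI',$$
where the second arrow is $x\otimes f\mapsto x\otimes b^3\psi(f)$. Hence $o(V')=0$, and $V'$ lifts to $S'/b^6S'$. This proves the claim.

Now suppose $s^l=0$. Then $t^{4nl}=0$, so the claim replaces the pair of exponents $(j,l)$ by $(6nj,4nl)$. This multiplies $j/l$ by $3/2$. Start with $j=1$ and repeat until the ratio is at least $1$. We then have a $c$-module over a cover of $S$, and we restrict scalars to $S$.
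\end{proof}

\begin{lem}\label{threetwo}
If $G=G(d)$ has property $(K_3)$, then it has property $(K_2)$.
\end{lem}

\begin{proof}
Let $\alpha$ be a $2$-cocycle with values in $M$. We may assume that $M$ is finitely generated, hence finite. Let $S:=\Lambda\oplus M$ with $M^2=0$, and let $c:=1+\alpha$.

Every non-zero finite $G$-module contains a non-zero semi-invariant, since $U$ fixes any vector whose weight is maximal in the dominance order. So $M$ has a $G$-stable filtration $0=M_0\subset\dots\subset M_l=M$ in which each $M_j/M_{j-1}$ is generated by a semi-invariant. Each $M_j$ is an ideal of $S$.

The trivial representation is a $c$-module over $S/M=\Lambda$. Applying Lemma \ref{newton} to $S/M_{l-1},\dots,S/M_0$ in turn, we obtain a $c$-module $V$ over $S$. Then $W:=V/MV$ is a representation of $G$, and $o(W)=0$ because $V$ lifts it. On the other hand, we may compute $o(W)$ by lifting matrices along the inclusion $\Lambda\subset S$. This gives $o(W)=-\alpha\otimes\id_W$. So $W$ kills $\alpha$.
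\end{proof}

To obtain $(K_3)$ we use Steinberg modules.

\begin{lem}\label{root}
Let $Z$ be a root subgroup of $\GL_n$, let $M$ be a $Z$-module, and let $i\geq2$. Each class in $H^i(Z,M)$ is killed by the restriction of a representation of $\GL_n$.
\end{lem}

\begin{proof}
By Lemma \ref{reduce}(b), we may assume that $pM=0$. We work over $\F_p$. Put $\lambda_r:=(p^r-1)(n-1,\dots,1,0)$. The Steinberg module $\St_r$ is both the Weyl module and the induced module of highest weight $\lambda_r$. In particular, it lifts to a representation over $\Lambda$. Moreover $\St_{r+1}\cong\St_r\otimes\St_1^{(r)}$; see \cite[II.3.17--3.19]{Ja}. So we can form the directed union $E:=\bigcup_r\End(\St_r)$, along maps which preserve the identity.

Let $M'$ be a finite-dimensional $\GL_n$-module. For large $r$, the weight $\lambda_r+\mu$ is dominant for every weight $\mu$ of $M'$. The tensor identity and Kempf's vanishing theorem then give $M'\otimes\St_r$ a good filtration. Hence $\Ext^a_{\GL_n}(\St_r,M'\otimes\St_r)=0$ for $a>0$, by \cite[II.4.13]{Ja}. Taking colimits, we find that $H^a(\GL_n,M'\otimes E)=0$ for $a>0$ and every $\GL_n$-module $M'$.

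The group $Z$ lies in a copy of $\SL_2$. The quotient $\GL_n/\SL_2$ is affine, and $\SL_2/Z\cong\mathbb A^2\setminus\{0\}$ is a union of two affine opens. Therefore $R^b\ind_Z^{\GL_n}=0$ for $b\geq2$. The spectral sequence
$$H^a\big(\GL_n,(R^b\ind_Z^{\GL_n}M)\otimes E\big)\Longrightarrow H^{a+b}(Z,M\otimes E)$$
of \cite[I.4.5, I.4.8]{Ja} now gives $H^i(Z,M\otimes E)=0$. So each class in $H^i(Z,M)$ is killed by some $\St_r$.
\end{proof}

\begin{lem}\label{twothree}
Let $d\geq1$. If $G(d-1)$ has property $(K_2)$, then $G(d)$ has property $(K_3)$.
\end{lem}

\begin{proof}
Write $G=G(d)$ and $G'=G(d-1)=G/Z$, where $Z\cong\G_a$. Say $t_d$ is the entry in position $(i,j)$, and consider the diagonal block with rows and columns $i,\dots,j$. All its other entries above the diagonal have smaller height than $t_d$. So this block defines a homomorphism $G\to\GL_{j-i+1}$, which maps $Z$ isomorphically onto a root subgroup. By Lemma \ref{root}, each class in $H^b(Z,M)$ with $b\geq2$ is killed by a representation of $G$.

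We use the Hochschild--Serre spectral sequence
$$H^a(G',H^b(Z,M))\Longrightarrow H^{a+b}(G,M),$$
which is functorial in $M$. Suppose $\alpha\in H^3(G,M)$ lies in step $a$ of the associated filtration. Let $x\in H^a(G',H^b(Z,M))$ represent its leading term, where $b=3-a$. We claim that $x$ maps to zero in $H^a(G',H^b(Z,M\otimes\End W))$ for some representation $W$ of $G$.

If $a\geq2$, take a representation $W$ of $G'$ which kills $x$. It exists by $(K_2)$ and Lemma \ref{reduce}(a), and it satisfies $H^b(Z,M\otimes\End W)=H^b(Z,M)\otimes\End W$. If $a\leq1$, then $b\geq2$. A cocycle for $x$ lies in $H^b(Z,M)\otimes\cO(G')^{\otimes a}$, so it involves finitely many elements of $H^b(Z,M)$. Take for $W$ a tensor product of representations of $G$ which kill these elements. This proves the claim.

Thus $\alpha\otimes\id_W$ lies in step $a+1$ of the filtration. Step $4$ is zero, so at most four repetitions kill $\alpha$.
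\end{proof}

\underline{Proof of Proposition \ref{parabolic}.}

\begin{proof}
By Lemma \ref{reduce}(a), it suffices to prove $(K_2)$. The group $G(0)=D$ has no higher cohomology. So Lemmas \ref{twothree} and \ref{threetwo} show by induction that $G(\nu)$ has property $(K_2)$.

We next pass to $B$. The kernel $C$ of $G(\nu)\to B$ is central and diagonalisable, with character group $\Q^m/\Z^m$. So inflation from $B$ to $G(\nu)$ is an isomorphism on cohomology. Let $\alpha\in H^2(B,M)$, and let $W$ be a representation of $G(\nu)$ which kills it. A non-zero weight space $W'$ for $C$ in $W$ is a $G(\nu)$-stable direct summand, so it also kills $\alpha$. After twisting by a character of $D$, which does not change $\End W'$, the group $C$ acts trivially on $W'$. Hence $B$ has property $(K_2)$.

Finally, let $\alpha\in H^2(P,M)$. By Lemma \ref{reduce}(b), we may assume that $pM=0$. Let $V$ be a representation of $B$ which kills $\alpha|_B$. We use a bar for reduction modulo $p$. The scheme $P/B$ is smooth and projective over $\Lambda$. Twisting $V$ by a sufficiently ample character, we may assume that $R^b\ind_B^P\bar V=0$ for $b>0$, and that $\ind_B^P\bar V\neq0$. By cohomology and base change, $W:=\ind_B^PV$ is a representation of $P$ with $\bar W=\ind_B^P\bar V$.

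Let $\varepsilon:\bar W\to\bar V$ be evaluation at the identity. By the tensor identity and the vanishing above, restriction to $B$ followed by $\varepsilon$ gives an isomorphism over $\F_p$
$$\Ext^2_P(\bar W,M\otimes\bar W)\xrightarrow{\ \sim\ }\Ext^2_B(\bar W,M\otimes\bar V).$$
It sends $\alpha\otimes\id_{\bar W}$ to $\alpha|_B\otimes\varepsilon=(\alpha|_B\otimes\id_{\bar V})\circ\varepsilon=0$. So $W$ kills $\alpha$.
\end{proof}

\section{Nilpotent thickenings}

Here we deduce Theorems \ref{kill} and \ref{nil}, followed by Corollaries \ref{homeo} and \ref{curves}.

We need two standard facts. First, an algebraic stack which is a nilpotent thickening of a scheme is itself a scheme, and it is affine if the original scheme is \cite{Stacks}. Second, let $H$ be a product of general linear groups, embedded as a closed subgroup of $\GL_m$ over $\Lambda$. Then
\begin{equation}\label{affine}
BH\to B\GL_m\ \text{ is affine.}
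\end{equation}
Indeed, the algebraic space $\GL_m/H$ is affine modulo $p$ because $H$ is reductive \cite{Ri}. So it is affine by the first fact.

The next lemma is a variant of Totaro's equivariant Jouanolou trick \cite[\S3]{To}.

\begin{lem}\label{jou}
A stack is basic if and only if it has the form $[\Spec A/P]$, where $P$ is the stabiliser of the first coordinate line in some $\GL_m$.
\end{lem}

\begin{proof}
We have $BP=[(\mathbb A^m\setminus\{0\})/(\GL_m\times\G_m)]$, which is basic by (\ref{affine}). Hence so is any stack that is affine over $BP$.

Conversely, let $X=[Y/\GL_n]$ with $Y$ quasi-affine. Then $Y$ is a $\GL_n$-stable open subscheme of $Y^+:=\Spec\Gamma(Y,\cO_Y)$. The ideal $\mathfrak a$ of its reduced complement is $\GL_n$-stable, since $\GL_n$ is smooth. Now $Y$ is quasi-compact and $B\GL_n$ has the resolution property. So there is a representation $N$ of $\GL_n$ with a map $N\to\mathfrak a$ whose image has non-vanishing locus $Y$. Adding a summand which maps to zero, we may assume that $\GL_n\to\GL(N)$ is a closed immersion.

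Under $Y^+\to\Spec\Sym N$, the preimage of the complement of the origin is $Y$. Hence $Y\to\mathbb P:=\operatorname{Proj}\Sym N$ is affine. Using (\ref{affine}), both morphisms
$$X\to[\mathbb P/\GL_n]\to[\mathbb P/\GL(N)]\cong BP$$
are affine, as required.
\end{proof}

\underline{Proof of Theorem \ref{kill}.}

\begin{proof}
Write $X=[\Spec A/P]$ as in Lemma \ref{jou}, with structure map $f:X\to BP$. Let $M$ be the $P$-module $f_*\cF$. Since $f$ is affine, we have
$$H^i(X,\cF\otimes\mathcal{E}nd\,f^*W)=H^i(P,M\otimes\End W)$$
for every representation $W$ of $P$. By Proposition \ref{parabolic}, we may take $\cW=f^*W$ for a suitable $W$.
\end{proof}

\underline{Proof of Theorem \ref{nil}.}

\begin{proof}
First assume that the ideal $\cJ$ of $X_0$ has square zero. Let $H$ be a smooth affine $\Lambda$-group, and let $Q$ be an $H$-torsor on $X_0$. The extensions of $Q$ to $X$ form a gerbe for the smooth topology, banded by $\operatorname{ad}(Q)\otimes\cJ$. Its class
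$$o(Q)\in H^2(X_0,\operatorname{ad}(Q)\otimes\cJ)$$
vanishes exactly when $Q$ extends, and it is compatible with homomorphisms $H\to H'$. In particular, for vector bundles we have
\begin{equation}\label{leibniz}
o(\cE\otimes\cW)=o(\cE)\otimes\id_{\cW}+\id_{\cE}\otimes\,o(\cW).
\end{equation}

Proof of (i). By Lemma \ref{jou} there is an affine morphism $f:X_0\to BP$. Let $Q$ be the corresponding torsor, so that $\operatorname{ad}(Q)=f^*\mathfrak p$ for $\mathfrak p:=\operatorname{Lie}(P)$. By the proof of Theorem \ref{kill}, there is a representation $\rho:P\to\GL(W)$ which kills both $o(Q)$ and $o(\cE)$. Put $\cW:=f^*W$.

The class $o(\cW)$ is the image of $o(Q)$ under $d\rho$. Now $d\rho$ is the composite of the $P$-equivariant maps
$$\mathfrak p\to\mathfrak p\otimes\End W\to\End W,\qquad x\mapsto x\otimes\id,\qquad x\otimes\phi\mapsto d\rho(x)\phi.$$
The first of these sends $o(Q)$ to zero. Hence $o(\cW)=0$, and then $o(\cE\otimes\cW)=0$ by (\ref{leibniz}).

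Proof of (ii). Choose $\cE$ of rank $n$ with quasi-affine frame bundle. Let $\cW$ be as in (i), say of rank $r$. The pair $(\cE,\cW)$ defines a quasi-affine morphism $X_0\to B(\GL_n\times\GL_r)$. The homomorphism $(g,h)\mapsto(g\otimes h)\oplus h$ is a closed immersion into $\GL_{nr+r}$. So, by (\ref{affine}), the frame bundle $Y_0$ of $(\cE\otimes\cW)\oplus\cW$ is quasi-affine.

This vector bundle extends to $X$. The frame bundle $Y$ of an extension is a square-zero thickening of $Y_0$, so it is a scheme. Choose finitely many functions $f_j$ on $Y_0$ whose non-vanishing loci are affine and cover $Y_0$. If $y^2=0$ then $(x+y)^{p^e}=x^{p^e}$ in any $\Lambda$-algebra. So the $p^e$-th powers of local lifts of $f_j$ glue to a function on $Y$. The non-vanishing loci of these functions cover $Y$, and they are affine, being thickenings of affine schemes. Thus $Y$ is quasi-affine, and $X$ is basic.

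For a general nilpotent ideal $\cJ$, let $X_j$ be defined by $\cJ^{j+1}$. Each $X_j$ is basic by induction, which proves (ii). For (i), suppose that $\cW$ and $\cE\otimes\cW$ extend to bundles $\cW_j$ and $\cE_j$ on $X_j$. Run the proof of (i) for $X_j\subset X_{j+1}$, choosing the representation to kill both $o(\cW_j)$ and $o(\cE_j)$. This gives a bundle $\cW'$ such that $\cW_j\otimes\cW'$ and $\cE_j\otimes\cW'$ extend to $X_{j+1}$. Replace $\cW$ by $\cW\otimes\cW'|_{X_0}$ and continue.
\end{proof}

\underline{Proof of Corollary \ref{homeo}.}

\begin{proof}
If $X$ is basic then so is $X_{A'}$, which is affine over it. Conversely, suppose $X_{A'}$ is basic. By Theorem \ref{nil}, we may reduce modulo $p$.

Choose algebra generators $x_1,\dots,x_n$ of $A'$. As we have a universal homeomorphism in characteristic $p$, there is a power $q$ of $p$ such that each $x_j^q$ is the image of some $a_j\in A$ \cite[0CNF]{Stacks}. Put
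$$A'':=A[T_1,\dots,T_n]/(T_1^q-a_1,\dots,T_n^q-a_n).$$
The surjection $A''\to A'$ is a bijection on spectra, so its kernel is nilpotent. Hence $X_{A''}$ is basic by Theorem \ref{nil}.

The morphism $X_{A''}\to X$ is finite, locally free and surjective. Direct image along such a morphism takes a generating family of vector bundles to a generating family of vector bundles \cite[\S1]{Gr}. So $X$ has the resolution property. It has affine diagonal by flat descent, and therefore it is basic by \cite[Thm.\ A]{Gr}.
\end{proof}

\underline{Proof of Corollary \ref{curves}.}

\begin{proof}
Over a Dedekind domain, the classifying stack of a flat affine group of finite type has the resolution property; see \cite{Th} or \cite[Thm.\ 2.1]{To}. So $BG$ is basic by Corollary \ref{homeo}.

Choose a finitely generated $G$-submodule of $\cO(G)$ which generates it as an algebra. It is a quotient of a $G$-module $V$ that is finite projective over $A$. Adding a summand with trivial action, we may assume that $V$ is free. The matrix coefficients of $V$ generate $\cO(G)$, so $G\to\GL(V)$ is a closed immersion.
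\end{proof}

The following examples show that our hypotheses are needed. They use the familiar determinant argument for gerbes of infinite order, as in \cite[Ex.\ 3.12]{EHKV}.

\begin{example}\label{exone}
Let $k$ be a field. Suppose a representation $\rho$ kills the class of the identity map in $H^1(\G_a,k)$. Then there is a matrix $\tau$ with $\rho(x)\tau\rho(x)^{-1}=\tau+x\cdot\id$ for all $x\in\overline k$. This is impossible, since $\tau$ has finitely many eigenvalues. So Theorem \ref{kill} fails for $i=1$. In characteristic $0$, taking traces shows that no non-zero class of any degree is killed.

Now let $Y$ be a complex abelian surface, and let $0\neq\alpha\in H^2(Y,\cO_Y)$. Let $X$ be the $\G_m$-gerbe on $Y\times\Spec\mathbb C[\epsilon]/(\epsilon^2)$ with class $1+\epsilon\alpha$. Then $X_{\red}=Y\times B\G_m$ is basic. A vector bundle on $X$ of rank $n$ and weight $j$ has determinant of weight $nj$, which forces $nj\alpha=0$. So $\G_m$ acts trivially on every vector bundle, and $X$ is not basic.
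\end{example}

\begin{example}\label{extwo}
Let $A=\Q[t^2,t^3]$, the fibre product of $\Q[t]$ and $\Q$ over $\Q[t]/(t^2)$. Glue the groups $\G_m\times\G_a$ over $\Q[t]$ and over $\Q$ along the automorphism $(z,x)\mapsto(z(1+tx),x)$ over $\Q[t]/(t^2)$. We obtain a smooth commutative affine $A$-group $G$, which is an extension of $\G_a$ by $\G_m$.

A character of $G$ has the form $z^n$ on both pieces, and compatibility with the gluing forces $n=0$. Apply this to the determinants of the $\G_m$-weight spaces of a finite projective $G$-module. It follows that $\G_m$ acts trivially on every such module. So $G$ embeds in no $\GL_n$, and $BG$ is not basic.
\end{example}

\section{The Brauer group}

It remains to prove Theorem \ref{brauer}. For affine schemes, the method of splitting $p$-primary Brauer classes by adjoining $p$-power roots appears in \cite{KOS}.

Let $\alpha\in H^2(X,\G_m)$, and let $\cG\to X$ be the corresponding gerbe. By an \textit{$\alpha$-bundle} we mean a vector bundle on $\cG$ of weight $1$ and everywhere positive rank. The class $\alpha$ comes from an Azumaya algebra if and only if an $\alpha$-bundle exists; the algebra is obtained by descending its sheaf of endomorphisms (see \cite{dJ}). We keep the letter $\alpha$ for pullbacks of the class.

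\begin{lem}\label{twisted}
Let $X$ be basic, let $\alpha\in H^2(X,\G_m)$, and let $X_0\subset X$ be defined by a nilpotent ideal $\cJ$. If $X_0$ carries an $\alpha$-bundle, then so does $X$.
\end{lem}

\begin{proof}
Closed substacks of $X$ are basic, so we may assume that $\cJ^2=0$. Let $\cE$ be an $\alpha$-bundle on $X_0$. Locally on $X$ the gerbe is trivial, so extensions of $\cE$ exist locally and are locally isomorphic. The obstruction to extending $\cE$ is therefore a class $o\in H^2(X,\mathcal{E}nd\,\cE\otimes\cJ)$. By Theorem \ref{kill}, it is killed by a vector bundle $\cW$ on $X$. The obstruction to extending $\cE\otimes\cW|_{X_0}$ is $o\otimes\id_{\cW}=0$.
\end{proof}

\underline{Proof of Theorem \ref{brauer}.}

Let $X$ be basic, and let $\alpha\in H^2(X,\G_m)$ be killed by $q=p^r$.

\begin{proof}
By Lemma \ref{twisted}, we may assume that $\Lambda=\F_p$. The absolute Frobenius of the gerbe $\cG$ lies over the absolute Frobenius $F_X$ of $X$, and induces the $p$-th power map on the band $\G_m$. Hence $F_X^*\alpha=p\alpha$, and so $(F_X^r)^*\alpha=0$.

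Write $X=[\Spec A/P]$ as in Lemma \ref{jou}. Let $A_1$ be the ring $A$, with $P$ acting through its Frobenius endomorphism $F^r:P\to P$. Put $X_1:=[\Spec A_1/P]$. Then $F_X^r$ factors as
$$X\xrightarrow{\ u\ }X_1\xrightarrow{\ v\ }X.$$
Here $u$ comes from the equivariant map $A_1\to A$, $a\mapsto a^q$, and $v$ is the base change of $BF^r:BP\to BP$. We deal with $u$ and $v$ in turn.

We first construct an $\alpha$-bundle on $X_1$. For each finite-dimensional $P$-submodule $N$ of $A$, define
$$A_N:=(A_1\otimes\Sym N)\big/\big(1\otimes x^q-x\otimes1\ :\ x\in N\big).$$
The relations are $\F_p$-linear in $x$, and they span a $P$-submodule isomorphic to the Frobenius twist $N^{(r)}$. So $A_N$ is a $P$-algebra, free of rank $q^{\dim N}$ over $A_1$.

There is an equivariant $A_1$-algebra map $\pi:A_N\to A$ with $\pi(a\otimes x)=a^qx$. It satisfies $y^q=\pi(y)\otimes1$ for all $y$, as one checks on generators. Hence every finitely generated ideal $I\subset\ker\pi$ is nilpotent. Moreover $A$ is the directed colimit of the algebras $A_N/I$, as $N$ varies and $I$ runs over the finitely generated $P$-stable ideals in $\ker\pi$.

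The gerbe $v^*\cG$ acquires a section after pullback by $u$. Such a section consists of an object over $\Spec A$, together with an isomorphism over $P\times\Spec A$ which satisfies a cocycle condition. The gerbe is of finite presentation, so these data descend to some $A_N/I$. Thus $[\Spec(A_N/I)/P]$ carries an $\alpha$-bundle. By Lemmas \ref{jou} and \ref{twisted}, so does $[\Spec A_N/P]$. Direct image along the finite locally free morphism to $X_1$ gives an $\alpha$-bundle $\cE$ on $X_1$.

We now descend along $v$. Let $P_r$ be the $r$-th Frobenius kernel of $P\subset\GL_m$. Projective and injective $P_r$-modules coincide, since $P_r$ is finite. The Steinberg module $\St_r$ is projective over $(\GL_m)_r$ by \cite[II.10.2]{Ja}, and hence over $P_r$. Choose a finite-dimensional $P$-submodule $N'\subset\cO(P)$ which surjects onto $\cO(P_r)$, and put
$$\Sigma:=\End(\St_r)\otimes N'.$$
As a $P_r$-module, $\Sigma$ is projective, and it surjects onto $\cO(P_r)$ via the trace. Therefore $\Sigma$ is a direct summand of some $\cO(P_r)^{\oplus l}$, and it has $\cO(P_r)$ as a direct summand.

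Regard $\Sigma$ as a vector bundle on $X_1$, and consider the quasi-coherent sheaf $v_*(\cE\otimes\Sigma)$ of weight $1$ on $\cG$. We check that it is an $\alpha$-bundle after pullback to a smooth cover $\Spec R\to\cG\times_X\Spec A$. Since $F^r:P\to P$ is faithfully flat, $v$ becomes the projection $BP_r\times\Spec R\to\Spec R$. The bundle $\cE$ becomes a $P_r$-module $E$ which is finite projective of positive rank over $R$. By flat base change, the direct image becomes $(E\otimes\Sigma)^{P_r}$.

We have $(E\otimes\cO(P_r))^{P_r}\cong E$. So $(E\otimes\Sigma)^{P_r}$ is a direct summand of $E^{\oplus l}$, and it has $E$ as a direct summand. It is therefore finite projective of positive rank. Hence $X$ carries an $\alpha$-bundle.
\end{proof}

\begin{thebibliography}{EHKV}

\bibitem[AHR]{AHR} J. Alper, J. Hall and D. Rydh, \textit{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.

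\bibitem[BR]{BR} G. Battiston and M. Romagny, \textit{Representations of affine group schemes over general rings}, arXiv:1807.01009.

\bibitem[Bh]{Bh} B. Bhatt, \textit{Derived splinters in positive characteristic}, Compos. Math. \textbf{148} (2012).

\bibitem[CPSK]{CPSK} E. Cline, B. Parshall, L. Scott and W. van der Kallen, \textit{Rational and generic cohomology}, Invent. Math. \textbf{39} (1977).

\bibitem[Co]{Co} K. Coulembier, \textit{Monoidal abelian envelopes}, Compos. Math. \textbf{157} (2021).

\bibitem[dJ]{dJ} A. J. de Jong, \textit{A result of Gabber}, preprint.

\bibitem[EHKV]{EHKV} D. Edidin, B. Hassett, A. Kresch and A. Vistoli, \textit{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001).

\bibitem[Fa]{Fa} G. Faltings, \textit{Almost \'etale extensions}, Ast\'erisque \textbf{279} (2002).

\bibitem[Gr]{Gr} P. Gross, \textit{Tensor generators on schemes and stacks}, Algebr. Geom. \textbf{4} (2017). Numbering as in arXiv:1306.5418.

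\bibitem[Gro]{Gro} A. Grothendieck, \textit{Le groupe de Brauer II}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[HR]{HR} J. Hall and D. Rydh, \textit{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019). Numbering as in arXiv:1405.7680.

\bibitem[HH]{HH} M. Hochster and C. Huneke, \textit{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. \textbf{135} (1992).

\bibitem[Ja]{Ja} J. C. Jantzen, \textit{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KOS]{KOS} M.-A. Knus, M. Ojanguren and D. J. Saltman, \textit{On Brauer groups in characteristic $p$}, in Lecture Notes in Math. \textbf{549}, Springer, 1976.

\bibitem[KV]{KV} A. Kresch and A. Vistoli, \textit{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004).

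\bibitem[Ma]{Ma} S. Mathur, \textit{The resolution property via Azumaya algebras}, arXiv:1711.04871.

\bibitem[Ri]{Ri} R. W. Richardson, \textit{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. \textbf{9} (1977).

\bibitem[Se]{Se} D. Sercombe, \textit{Unipotent normal subgroups of algebraic groups}, arXiv:2404.12221.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \textit{Sch\'emas en groupes}, Lecture Notes in Math. \textbf{151--153}, Springer, 1970.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \textit{The Stacks Project}.

\bibitem[Th]{Th} R. W. Thomason, \textit{Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes}, Adv. Math. \textbf{65} (1987).

\bibitem[To]{To} B. Totaro, \textit{The resolution property for schemes and stacks}, J. Reine Angew. Math. \textbf{577} (2004).

\end{thebibliography}

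\end{document}
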